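\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bkg}{\boldsymbol{\kappa}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\BZ}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\condS}{(\mathcal{S})}
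\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}
\title{Dirac points of high contrast honeycomb operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\bbA_g=-\nabla\cdot\sigma_g\nabla$ on $\R^2$, where $\sigma_g=1$ on a honeycomb array of inclusions and $\sigma_g=g\gg1$ in the bulk. Cassier and Weinstein showed that a Dirichlet eigenvalue of one inclusion, subject to a spectral isolation condition, generates two bands that touch over the vertices of the Brillouin zone. The touching is a Dirac point provided the Dirac velocity $v_D(g)$ is not zero.

We give a short, self-contained proof under the same hypotheses. One orthogonal splitting of the energy space isolates the two bands, symmetry forces them to touch, and two choices of test function in the eigenvalue equation give the cone. The splitting also yields the global behavior of the bands and shows that the known expansions in $g^{-1}$ converge. For inclusions with a mirror symmetry, discs for instance, we prove in addition that $g\,v_D(g)$ has a positive limit, so that the hypothesis on $v_D(g)$ can be dropped.
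\end{abstract}

\section{Introduction and summary of results}

\subsection{Introduction}

The operator $\bbA_g=-\nabla\cdot\sigma_g\nabla$ describes transverse electric waves in a photonic crystal made of dielectric rods. If the rods are centered at the vertices of a honeycomb, one expects \emph{Dirac points}, that is, conical contacts between consecutive dispersion surfaces. Their existence was established for Schr\"odinger operators in \cite{FW} and for divergence form operators with smooth coefficients in \cite{LWZ}.

Cassier and Weinstein \cite{CW} treated piecewise constant coefficients of high contrast. Their proof rests on the large coupling theory of Hempel and Lienau \cite{HL}, on the behavior of Dirichlet and Neumann traces under the symmetries, and on a weak Lyapunov--Schmidt reduction to a nonlinear determinant equation. A separate quasi-mode construction gives expansions in $g^{-1}$.

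\emph{The aim of this article is to obtain these results by a direct argument.} We use the trace and Poincar\'e inequalities, the min-max principle and a Riesz projection. No result of \cite{CW} or \cite{HL} is assumed.

\subsection{The mathematical problem in brief}

Each period cell contains two congruent inclusions $\Omega^A$ and $\Omega^B$, and $\sigma_g$ equals $1$ in the inclusions and $g$ outside. For $\bk$ in the Brillouin zone $\BZ$, let $\lambda_1(g;\bk)\le\lambda_2(g;\bk)\le\cdots$ be the eigenvalues of $\bbA_g$ with $\bk$-quasi-periodic boundary conditions. Let $\delta$ be the $n^{th}$ Dirichlet eigenvalue of $\Omega^A$. We assume condition $\condS$ of \cite{CW}: $\delta$ is simple and its eigenfunction has non-zero mean. The problem is to describe $\lambda_{2n-1}$ and $\lambda_{2n}$ for large $g$.

\subsection{Summary of main results}

Numbered statements of \cite{CW} refer to its arXiv version.
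\begin{enumerate}
\item {\it Theorem \ref{thm.global}, Global behavior of the two bands:} As $g\to\infty$, $\lambda_{2n}\to\delta$ uniformly on $\BZ$, $\lambda_{2n-1}\to\delta$ uniformly away from $\bk=\mathbf 0$, and a gap opens above $\delta$. This is \cite[Theorem 4.4]{CW}, with rates.

\item {\it Theorem \ref{thm.main}, Existence of Dirac points:} For large $g$ and each vertex $\bK_*$ of $\BZ$, the two bands have the form
\[
\lambda_D(g)\pm v_D(g)\,|\bk-\bK_*|+O(|\bk-\bK_*|^2).
\]
This is the main theorem of Cassier and Weinstein, \cite[Theorem 5.12]{CW}, and we recover all of its assertions.

\item {\it Theorem \ref{thm.series}, Expansions in $g^{-1}$:} The asymptotic series of \cite[Section 6]{CW} for $\lambda_D(g)$, the eigenfunctions and $v_D(g)$ are convergent.

\item {\it Theorem \ref{thm.velocity}, Non-vanishing of the Dirac velocity:} If $\Omega^A$ is symmetric about a coordinate axis, then $v_D(g)=v_D^{(1)}g^{-1}+O(g^{-2})$ with $v_D^{(1)}>0$. In \cite{CW}, $v_D^{(1)}\ne0$ is conjectured, and checked numerically for discs and $n=1$.
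\end{enumerate}

\subsection{Relation to previous analytical work}

The splitting in Section \ref{sec.split} is a coarser form of the one used by Lipton and Viator \cite{LV}. They obtain analyticity in $g^{-1}$ for $C^{1,\gamma}$ inclusions from the spectral decomposition of a Neumann--Poincar\'e operator. We replace that decomposition by one inequality, valid for Lipschitz inclusions. Similar splittings underlie the estimates of \cite{CKS}. The limiting eigenvalues $\nu_j$ and the role of the mean of the eigenfunction in Section \ref{sec.global} go back to \cite{HL}.

The use of rotation and inversion to produce a double eigenvalue and an isotropic cone is taken from Fefferman and Weinstein \cite{FW}; see also Berkolaiko and Comech \cite{BC}. The trial states $P^A,P^B$ are those of \cite{CW}. Step 1 in the proof of Theorem \ref{thm.cone} is a direct proof, for forms, of the classical first order perturbation formula \cite{Kato}. Its sign-changing test function is borrowed from the $T$-coercivity argument of \cite{CW}.

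The idea of combining a reflection with Green's formula on half a cell, used in Section \ref{sec.velocity}, comes from the work of Ammari, Fitzpatrick, Hiltunen, Lee and Yu \cite{AFHLY} on the inverted medium of Minnaert bubbles; see \cite{ALLSU} for higher frequencies. Huang, Li and Liu \cite{HLL} construct Dirac points for a different dielectric model, in which the contrast multiplies the spectral parameter, by integral equations and a Schur complement.

We leave open whether $v_D^{(1)}$ can vanish for inclusions that lack the mirror symmetry.

\subsection{Outline of the paper}

Section \ref{sec.prelim} fixes the setting. Section \ref{sec.split} contains the splitting, and Section \ref{sec.global} applies it to the global behavior of the bands. Section \ref{sec.dirac} treats Dirac points. Sections \ref{sec.series} and \ref{sec.velocity} concern the expansions and the Dirac velocity. The whole proof of the main theorem is in Sections \ref{sec.split} and \ref{sec.dirac}.

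\subsection{Notation and conventions}

$\bullet$ $\Lambda=\Z\bv_1\oplus\Z\bv_2$, with $\bv_1=(\frac{\sqrt3}{2},\frac12)$ and $\bv_2=(\frac{\sqrt3}{2},-\frac12)$. We set $\bv_B=(\frac1{\sqrt3},0)$ and $\bx_c=(\frac1{2\sqrt3},-\frac12)$.\\
$\bullet$ $\Lambda^*$ is the dual lattice and $\bK=(0,\frac{4\pi}3)$. The Brillouin zone $\BZ$ is the closed regular hexagon centered at $\mathbf 0$ with vertex $\bK$. All its vertices lie in $\pm\bK+\Lambda^*$.\\
$\bullet$ $\tau=\rme^{2\pi\rmi/3}$, and $R$ is the clockwise rotation by $2\pi/3$. Its eigenvectors are $(1,\rmi)$ and $(1,-\rmi)$, with eigenvalues $\tau$ and $\overline\tau$. One has $R\Lambda=\Lambda$ and
\begin{equation}\label{eq.lattice}
\begin{gathered}
\bv_B-R\bv_B=\bv_1,\qquad \bx_c-R\bx_c=\bv_2,\qquad 2\bx_c=\bv_B+\bv_2-\bv_1,\\
\rme^{\rmi\bK\cdot\bv_1}=\tau,\qquad \rme^{\rmi\bK\cdot\bv_2}=\overline\tau,\qquad \rme^{\rmi\bK\cdot R\bv}=\rme^{\rmi\bK\cdot\bv}\quad(\bv\in\Lambda).
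\end{gathered}
\end{equation}
$\bullet$ The dot product on $\C^2$ is bilinear. Sesquilinear forms are antilinear in the second variable, and $a(u)$ stands for $a(u,u)$.

\section{Analytical preliminaries}\label{sec.prelim}

\subsection{The medium}

The period cell is $\Omega=-\bv_B+\{\theta_1\bv_1+\theta_2\bv_2:0<\theta_1,\theta_2<1\}$. As in \cite{CW}, $\Omega^A$ is a simply connected Lipschitz domain containing $\mathbf 0$, with $R\Omega^A=\Omega^A=-\Omega^A$, and $\Omega^B=\bv_B+\Omega^A$. The closures of $\Omega^A$ and $\Omega^B$ are disjoint and contained in $\Omega$. We write
\[
\Omega^+=\Omega^A\cup\Omega^B,\qquad \Omega^-=\Omega\setminus\overline{\Omega^+}.
\]
The set $\Omega^-$ is a connected Lipschitz domain. The coefficient $\sigma_g$ is $\Lambda$-periodic, equal to $1$ on $\Omega^+$ and to $g>0$ on $\Omega^-$.

\subsection{The fiber operators}

Let $L^2_{\bk}$ and $H^1_{\bk}$ consist of the functions in $L^2_{\rm loc}(\R^2)$ and $H^1_{\rm loc}(\R^2)$ with $u(\bx+\bv)=\rme^{\rmi\bk\cdot\bv}u(\bx)$ for all $\bv\in\Lambda$. We identify them with their restrictions to $\Omega$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. The fiber operator $\bbA_{g,\bk}$ is the self-adjoint operator in $L^2_{\bk}$ defined by the form
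\[
a_g=a^++g\,a^-\quad\text{on }H^1_{\bk},\qquad a^\pm(u,v)=\int_{\Omega^\pm}\nabla u\cdot\nabla\overline v\,\rmd\bx .
\]
Its eigenvalues $\lambda_j(g;\bk)$ are $\Lambda^*$-periodic in $\bk$. By complex conjugation they are also even in $\bk$.

Extended by zero, $V=H^1_0(\Omega^+)$ is a subspace of every $H^1_{\bk}$. Let $\tilde\delta_j$ and $\delta_j$ be the Dirichlet eigenvalues of $-\Delta$ on $\Omega^A$ and on $\Omega^+$, in increasing order and with multiplicity. Thus $\delta_{2j-1}=\delta_{2j}=\tilde\delta_j$.

\begin{definition}[Spectral isolation condition $\condS$]
The eigenvalue $\delta=\tilde\delta_n$ satisfies $\condS$ if it is simple and its real normalized eigenfunction $p$ has $\int_{\Omega^A}p\ne0$.
\end{definition}

The first eigenvalue always satisfies $\condS$, because it is simple and has a positive eigenfunction. Under $\condS$, $\delta_j=\delta$ exactly when $j\in\{2n-1,2n\}$.

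\section{High contrast behavior of the fiber operators}\label{sec.split}

Every $u\in H^1(\Omega)$ has a unique decomposition
\begin{equation}\label{eq.split}
u=u_0+w,\qquad u_0\in V,\quad w\text{ harmonic in }\Omega^+ .
\end{equation}
The two parts are orthogonal for both $a^+$ and $a^-$. Moreover $w$ is controlled by its energy in the bulk, as the next lemma shows. Let $\langle w\rangle$ denote the mean of $w$ over $\Omega^-$.

\begin{lemma}\label{lem.bulk}
There is a constant $C_0$ such that, for all $w\in H^1(\Omega)$ harmonic in $\Omega^+$,
\[
\|w-\langle w\rangle\|_{H^1(\Omega)}^2\le C_0\,a^-(w).
\]
If in addition $w\in H^1_{\bk}$ with $\bk\in\BZ\setminus\{\mathbf 0\}$, then $\|w\|^2_{H^1(\Omega)}\le C_0|\bk|^{-2}a^-(w)$.
\end{lemma}

\begin{proof}
Put $w'=w-\langle w\rangle$. The Poincar\'e inequality bounds $w'$ in $H^1(\Omega^-)$ by $Ca^-(w)^{1/2}$. The same bound follows for its trace in $H^{1/2}(\partial\Omega^+)$, and then for $w'$ in $H^1(\Omega^+)$, where it is harmonic. If $w\in H^1_{\bk}$, then along a side of $\Omega$
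\[
(\rme^{\rmi\bk\cdot\bv_j}-1)\langle w\rangle=w'(\bx+\bv_j)-\rme^{\rmi\bk\cdot\bv_j}w'(\bx),\qquad j=1,2.
\]
Since $\max_j|\rme^{\rmi\bk\cdot\bv_j}-1|\ge c|\bk|$ on $\BZ$, the trace inequality gives $|\bk|\,|\langle w\rangle|\le C\|w'\|_{H^1(\Omega)}$.
\end{proof}

From now on $\eps=g^{-1}$. For $f\in L^2(\Omega)$, let $G_0f\in V$ solve $-\Delta u=f$ in $\Omega^+$. The non-zero eigenvalues of $G_0$ are the numbers $\delta_j^{-1}$.

\begin{proposition}\label{prop.resolvent}
Let $\bk\in\BZ\setminus\{\mathbf 0\}$. Then $\bbA_{g,\bk}^{-1}=G(\eps):=G_0+\eps S(\eps)$, where $S(\eps):L^2_{\bk}\to H^1_{\bk}$ is analytic in $\eps$ near $0$. Furthermore, for all $j\ge1$ and $g>0$,
\begin{equation}\label{eq.weyl}
\frac1{\delta_j}\le\frac1{\lambda_j(g;\bk)}\le\frac1{\delta_j}+\frac{C_0}{g|\bk|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the space of functions in $H^1_{\bk}$ that are harmonic in $\Omega^+$. By the orthogonality in \eqref{eq.split}, the equation $\bbA_{g,\bk}u=f$ decouples: $u=G_0f+\eps w$, where $w=S(\eps)f\in W$ solves
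\[
a^-(w,v)+\eps\,a^+(w,v)=(f,v)\qquad\text{for all }v\in W.
\]
By Lemma \ref{lem.bulk}, $a^-$ is an inner product on $W$ equivalent to that of $H^1(\Omega)$. It represents $a^+$ by a bounded operator $B\ge0$. Hence $S(\eps)=(I+\eps B)^{-1}S(0)$, which is defined for $\eps\ge0$ and analytic near $0$.

For $\eps\ge0$, the choice $v=w$ gives $C_0^{-1}|\bk|^2\|w\|^2\le(f,w)\le\|f\|\,\|w\|$. So $0\le S(\eps)\le C_0|\bk|^{-2}$ in $L^2_{\bk}$, and \eqref{eq.weyl} follows from the min-max principle for $G(\eps)$ and $G_0$.
\end{proof}

\section{Isolation and limit behavior of the two bands}\label{sec.global}

This section is not used in the rest of the paper. Let $0=\nu_1<\nu_2\le\cdots$ be the eigenvalues of the form $a^+$ on $V_1=V+\C\,1$, relative to the inner product of $L^2(\Omega)$.

\begin{lemma}\label{lem.global}
For all $j\ge1$, $g>0$ and $\bk\in\BZ$,
\[
\frac{\nu_j}{1+C_0\nu_j/g}\le\lambda_j(g;\bk)<\delta_j,\qquad \lambda_j(g;\mathbf 0)\le\nu_j .
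\]
If $\delta=\tilde\delta_n$ satisfies $\condS$, then $\nu_{2n-1}<\nu_{2n}=\delta<\nu_{2n+1}$.
\end{lemma}

\begin{proof}
{\bf Step 1}: {\it Upper bounds.} Their non-strict versions follow from min-max, since $V\subset H^1_{\bk}$ and the elements of $V_1$ are periodic. Suppose $\lambda_j(g;\bk)=\delta_j$. In the span of the first $j$ Dirichlet eigenfunctions, choose $u\ne0$ orthogonal to the first $j-1$ eigenfunctions of $\bbA_{g,\bk}$. Its Rayleigh quotient must equal $\lambda_j(g;\bk)$, so $u$ is an eigenfunction of $\bbA_{g,\bk}$. As $u=0$ on $\Omega^-$, it solves $-\Delta u=\delta_ju$ in all of $\Omega$. It is therefore real analytic, hence zero, which is a contradiction.

{\bf Step 2}: {\it Lower bound.} Let $j\ge2$. Rewrite \eqref{eq.split} as $u=u_1+w'$, with $u_1=u_0+\langle w\rangle\in V_1$. Then $a_g(u)=a^+(u_1)+a_g(w')$, and $\|w'\|^2\le C_0g^{-1}a_g(w')$ by Lemma \ref{lem.bulk}. After imposing $j-1$ linear conditions on $u$, we also have $\|u_1\|^2\le\nu_j^{-1}a^+(u_1)$. The triangle and Cauchy--Schwarz inequalities give $\|u\|^2\le(\nu_j^{-1}+C_0g^{-1})\,a_g(u)$, and min-max applies.

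{\bf Step 3}: {\it Position of $\delta$.} Since $V$ has codimension one in $V_1$, we have $\delta_{2n-1}\le\nu_{2n}\le\delta_{2n}$. Thus $\nu_{2n}=\delta$, and it remains to see that this eigenvalue is simple. Let $u=u_0+c$, with $u_0\in V$ and $c\in\C$, be an eigenfunction. Testing with $p$ gives $c\int p=0$, so $c=0$ and $u$ is a combination of $p$ and $p(\cdot-\bv_B)$. Testing with $1$ gives $\int_\Omega u=0$, which determines $u$ up to a factor.
\end{proof}

Lemma \ref{lem.global} and \eqref{eq.weyl} immediately imply:

\begin{theorem}\label{thm.global}
Assume that $\delta=\tilde\delta_n$ satisfies $\condS$, and let $g\to\infty$.
\begin{enumerate}
\item $\lambda_{2n-1}(g;\cdot)\to\delta$ uniformly on compact subsets of $\BZ\setminus\{\mathbf 0\}$, while $\lambda_{2n-1}(g;\mathbf 0)\to\nu_{2n-1}<\delta$.
\item $\delta-C_0\delta^2g^{-1}\le\lambda_{2n}(g;\bk)<\delta$ for all $\bk\in\BZ$ and $g>0$.
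\item If $0<\eta<\nu_{2n+1}-\delta$ and $g$ is large, then $\lambda_{2n+1}(g;\cdot)>\delta+\eta$ on $\BZ$. Hence $[\delta,\delta+\eta]$ lies in a spectral gap.
\end{enumerate}
\end{theorem}

\section{Honeycomb symmetry and Dirac points}\label{sec.dirac}

\subsection{Symmetries and Dirichlet orbitals}

The rotations about $\bx_c$ by $2\pi/3$ and by $\pi$ give the operators
\[
\cR u(\bx)=u\big(\bx_c+R^{-1}(\bx-\bx_c)\big)=u\big(R^{-1}(\bx-\bv_2)\big),\qquad \PC u(\bx)=\overline{u(2\bx_c-\bx)} .
\]
By \eqref{eq.lattice}, both rotations permute the inclusions and both operators preserve $\bK$-quasi-periodicity. A change of variables shows that $\cR$ is unitary, that $\PC$ is anti-unitary, and that both preserve $a_g(u)$ on $H^1_{\bK}$. They therefore commute with $\bbA_{g,\bK}$ and with its spectral projections.

Let $L^2_{\bK,\nu}=\ker(\cR-\nu)$ for $\nu=1,\tau,\overline\tau$. These three spaces are mutually orthogonal. Since $\PC$ is antilinear and commutes with $\cR$, it maps $L^2_{\bK,\tau}$ onto $L^2_{\bK,\overline\tau}$.

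Assume $\condS$, extend $p$ by zero, and set
\[
P^A(\bx)=\sum_{\bv\in\Lambda}\rme^{\rmi\bK\cdot\bv}p(\bx-\bv),\qquad P^B(\bx)=P^A(\bx-\bv_B).
\]
These two functions form an orthonormal basis of $\ker(G_0-\delta^{-1})$.

\begin{lemma}\label{lem.orbitals}
The function $p$ is invariant under every orthogonal map that preserves $\Omega^A$. Moreover $\cR P^A=\tau P^A$ and $\PC P^A=\overline\tau P^B$.
\end{lemma}

\begin{proof}
Such a map sends $p$ to $\pm p$, since $\delta$ is simple, and the sign is $+$ because $\int p\ne0$. Consequently $P^A(R^{-1}\bx)=P^A(\bx)=\overline{P^A(-\bx)}$. By \eqref{eq.lattice}, $\cR P^A=P^A(\cdot-\bv_2)=\tau P^A$ and $\PC P^A=P^A(\cdot-2\bx_c)=\overline\tau P^B$.
\end{proof}

\subsection{Dirac points}

\begin{definition}
The pair $(\bk_D,\lambda)$ is a Dirac point if $\lambda=\lambda_m(g;\bk_D)=\lambda_{m+1}(g;\bk_D)$ has multiplicity two and, for some $v>0$, the maps $\lambda_m$ and $\lambda_{m+1}$ at $\bk_D+\bkg$ equal $\lambda-v|\bkg|+o(|\bkg|)$ and $\lambda+v|\bkg|+o(|\bkg|)$.
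\end{definition}

\begin{theorem}[Conical behavior]\label{thm.cone}
Fix $g>0$. Suppose that $\lambda=\lambda_m(g;\bK)=\lambda_{m+1}(g;\bK)$ has an eigenspace $E$ with orthonormal basis $\Phi_1\in L^2_{\bK,\tau}$, $\Phi_2=\PC\Phi_1$. Define
\begin{equation}\label{eq.vD}
v_D(g)=\Big|\int_\Omega\sigma_g\,\Phi_1\,(\partial_1+\rmi\partial_2)\overline{\Phi_2}\,\rmd\bx\Big| .
\end{equation}
Then, as $\bkg\to\mathbf 0$,
\begin{equation}\label{eq.cone}
\begin{aligned}
\lambda_m(g;\bK+\bkg)&=\lambda-v_D(g)|\bkg|+O(|\bkg|^2),\\
\lambda_{m+1}(g;\bK+\bkg)&=\lambda+v_D(g)|\bkg|+O(|\bkg|^2).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Constants may depend on $g$. We equip $H^1_{\bK}$ with the norm $\|u\|_a=a_g(u)^{1/2}$, which is equivalent to the $H^1$ norm by \eqref{eq.weyl}. Multiplication by $\rme^{\rmi\bkg\cdot\bx}$ maps $H^1_{\bK}$ onto $H^1_{\bK+\bkg}$. So the $\lambda_j(g;\bK+\bkg)$ are the eigenvalues, on the fixed space $H^1_{\bK}$, of the form
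\[
a_g(u,v)+\bkg\cdot\bb(u,v)+|\bkg|^2(\sigma_gu,v),\qquad
\bb(u,v)=\rmi\int_\Omega\sigma_g\,(u\nabla\overline v-\overline v\,\nabla u)\,\rmd\bx .
\]

{\bf Step 1}: {\it Reduction to $E$.} Let $\lambda+e_1\le\lambda+e_2$ be the $m^{th}$ and $(m+1)^{st}$ eigenvalues of this form, with orthonormal eigenfunctions $\psi_1,\psi_2$. The form differs from $a_g$ by $O(|\bkg|)\|u\|_a\|v\|_a$. Hence $e_i=O(|\bkg|)$ by min-max, and $\|\psi_i\|_a=O(1)$. For all $v\in H^1_{\bK}$,
\begin{equation}\label{eq.eig}
a_g(\psi_i,v)-\lambda(\psi_i,v)=e_i(\psi_i,v)-\bkg\cdot\bb(\psi_i,v)-|\bkg|^2(\sigma_g\psi_i,v).
\end{equation}
Write $\psi_i=\phi_i+r_i$ with $\phi_i\in E$ and $r_i\perp E$. We use two test functions.

First expand $r_i=\sum_l c_lu_l$ in orthonormal eigenfunctions of $\bbA_{g,\bK}$, with eigenvalues $\lambda_l\ne\lambda$, and take $v=\sum_l\operatorname{sgn}(\lambda_l-\lambda)c_lu_l$. The left side of \eqref{eq.eig} is $\sum_l|\lambda_l-\lambda||c_l|^2\ge\gamma\|r_i\|_a^2$, where $\gamma=\inf_l|1-\lambda/\lambda_l|>0$. The right side is $O(|\bkg|)\|r_i\|_a$, because $\|v\|_a=\|r_i\|_a$. Therefore $\|r_i\|_a=O(|\bkg|)$.

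Next take $v=\phi_j$, for which the left side of \eqref{eq.eig} vanishes. Since $(\psi_i,\phi_j)=(\phi_i,\phi_j)=(\psi_i,\psi_j)-(r_i,r_j)$, we obtain the $2\times2$ matrix identities
\[
\big[(\phi_i,\phi_j)\big]=I+O(|\bkg|^2),\qquad
\big[\bkg\cdot\bb(\phi_i,\phi_j)\big]=\operatorname{diag}(e_1,e_2)+O(|\bkg|^2).
\]
Orthonormalizing $\phi_1,\phi_2$ changes them by $O(|\bkg|^2)$. By min-max in dimension two, $e_1$ and $e_2$ are thus within $O(|\bkg|^2)$ of the ordered eigenvalues of the Hermitian form $\bkg\cdot\bb$ on $E$.

{\bf Step 2}: {\it The form $\bkg\cdot\bb$ on $E$.} The chain rule gives $\bb(\cR u,\cR v)=R\,\bb(u,v)$. Therefore
\[
R\,\bb(\Phi_j,\Phi_j)=\bb(\Phi_j,\Phi_j),\qquad R\,\bb(\Phi_1,\Phi_2)=\overline\tau\,\bb(\Phi_1,\Phi_2).
\]
It follows that $\bb(\Phi_j,\Phi_j)=\mathbf 0$ and $\bb(\Phi_1,\Phi_2)=c\,(1,-\rmi)$ for some $c\in\C$. The eigenvalues of $\bkg\cdot\bb$ on $E$ are then $\pm|c|\,|\bkg|$. Finally, the substitution $\bx\mapsto2\bx_c-\bx$ shows that the two terms of $\bb(\Phi_1,\Phi_2)$ are equal, so that
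\begin{equation}\label{eq.b12}
c\,(1,-\rmi)=\bb(\Phi_1,\Phi_2)=2\rmi\int_\Omega\sigma_g\Phi_1\nabla\overline{\Phi_2}\,\rmd\bx .
\end{equation}
Taking the dot product with $(1,\rmi)$ gives $|c|=v_D(g)$.
\end{proof}

\begin{remark}
In \cite{CW}, $v_D(g)$ is written as the modulus of the product of $\int_\Omega\sigma_g\Phi_1\nabla\overline{\Phi_2}$ with $(1,-\rmi)$. That product has to be read as Hermitian, which gives \eqref{eq.vD}; the bilinear product is zero by \eqref{eq.b12}. Equivalently, one interchanges $\Phi_1$ and $\Phi_2$, as in the computation that proves \cite[Lemma 9.3]{CW}.
\end{remark}

\subsection{Existence of Dirac points at high contrast}

\begin{theorem}[Cassier--Weinstein]\label{thm.main}
Assume that $\delta=\tilde\delta_n$ satisfies $\condS$. There is $g_*$ such that the following hold for $g>g_*$.
\begin{enumerate}
\item $\lambda_{2n-1}(g;\bK)=\lambda_{2n}(g;\bK)=:\lambda_D(g)$ is an eigenvalue of multiplicity exactly two.
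\item Let $\Pi$ be the orthogonal projection onto its eigenspace. Then
\begin{equation}\label{eq.Phi}
\Phi_1=\frac{\Pi P^A}{\|\Pi P^A\|}\in L^2_{\bK,\tau},\qquad
\Phi_2=\PC\Phi_1=\overline\tau\,\frac{\Pi P^B}{\|\Pi P^B\|}\in L^2_{\bK,\overline\tau}
\end{equation}
form an orthonormal basis of this eigenspace. In particular, $\lambda_D(g)$ is simple in $L^2_{\bK,\tau}$ and in $L^2_{\bK,\overline\tau}$, and is not an eigenvalue in $L^2_{\bK,1}$.
\item $\Phi_1=P^A+O(g^{-1})$ and $\Phi_2=\overline\tau P^B+O(g^{-1})$ in $L^2_{\bK}$.
\item If $v_D(g)\ne0$, then $(\bK_*,\lambda_D(g))$ is a Dirac point with slope $v_D(g)$ for every vertex $\bK_*$ of $\BZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1}: {\it Isolation.} Take $\bk=\bK$ in Proposition \ref{prop.resolvent}. Let $\Gamma$ be a small circle around $\delta^{-1}$ that separates it from the rest of the spectrum of $G_0$. By \eqref{eq.weyl}, for large $g$ the only eigenvalues of $G(\eps)$ on or inside $\Gamma$ are $\lambda_{2n-1}(g;\bK)^{-1}$ and $\lambda_{2n}(g;\bK)^{-1}$, and both are inside. The corresponding spectral projection
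\[
\Pi(\eps)=\frac1{2\pi\rmi}\oint_\Gamma(z-G(\eps))^{-1}\,\rmd z
\]
has rank two. It is analytic near $\eps=0$, because $G(\eps)$ is, and $\Pi(0)P^A=P^A$. Hence $\Pi(\eps)P^A=P^A+O(\eps)\neq0$.

{\bf Step 2}: {\it Degeneracy.} Define $\Phi_1$ and $\Phi_2$ by \eqref{eq.Phi} with $\Pi=\Pi(\eps)$. The projection commutes with $\cR$ and $\PC$, so Lemma \ref{lem.orbitals} gives all the relations in \eqref{eq.Phi}, and Step 1 gives point 3. Thus $\Phi_1,\Phi_2$ is an orthonormal basis of the range of $\Pi(\eps)$, on which $\cR$ has the distinct eigenvalues $\tau$ and $\overline\tau$. Since $\bbA_{g,\bK}$ commutes with $\cR$, both vectors are eigenfunctions of $\bbA_{g,\bK}$. Since it commutes with $\PC$, their eigenvalues are equal. This proves points 1 and 2.

{\bf Step 3}: {\it The cone.} Theorem \ref{thm.cone} gives point 4 at $\bK$. The other vertices follow because the dispersion maps are even and $\Lambda^*$-periodic.
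\end{proof}

The case $n=1$, for which $\condS$ always holds, is \cite[Corollary 5.13]{CW}. The sign $\pm$ that appears in the formula of \cite{CW} for $\Phi_2$ is always $+$, since $p$ is even by Lemma \ref{lem.orbitals}.

\section{Convergent expansions of the Bloch eigenelements}\label{sec.series}

Set $\Psi=\Phi_1/(\Phi_1,P^A)$, so that $\Phi_1=\Psi/\|\Psi\|$, and write $D=\partial_1+\rmi\partial_2$.

\begin{theorem}\label{thm.series}
Assume $\condS$. For large $g$ one has convergent series
\[
\lambda_D(g)=\sum_{m\ge0}\lambda^{(m)}g^{-m},\qquad
\Psi=\sum_{m\ge0}\Psi^{(m)}g^{-m}\ \text{ in }H^1_{\bK},\qquad
v_D(g)=\sum_{m\ge1}v_D^{(m)}g^{-m}.
\]
Here $\lambda^{(0)}=\delta$ and $\Psi^{(0)}=P^A$. The remaining $\lambda^{(m)}$ and $\Psi^{(m)}$ are the unique solution of
\begin{equation}\label{eq.hier}
a^-(\Psi^{(m+1)},v)+a^+(\Psi^{(m)},v)=\sum_{j=0}^m\lambda^{(j)}(\Psi^{(m-j)},v)\qquad(v\in H^1_{\bK},\ m\ge0)
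\end{equation}
with $\Psi^{(m)}\perp P^A,P^B$ for $m\ge1$. The function $\Psi^{(1)}$ is harmonic and non-constant in $\Omega^-$, and
\[
\lambda^{(1)}=-a^-(\Psi^{(1)})<0,\qquad
v_D^{(1)}=\Big|\,2\int_{\Omega^B}\Psi^{(1)}D\overline{\PC P^A}+\int_{\Omega^-}\Psi^{(1)}D\overline{\PC\Psi^{(1)}}\,\Big| .
\]
\end{theorem}

\begin{proof}
{\bf Step 1}: {\it Analyticity.} The vector $\Psi=\Pi(\eps)P^A/(\Pi(\eps)P^A,P^A)$ is analytic near $\eps=0$ with values in $L^2_{\bK}$. Hence $\lambda_D=(G(\eps)\Psi,P^A)^{-1}$ is analytic, and $\Psi=\lambda_DG(\eps)\Psi$ is analytic with values in $H^1_{\bK}$.

{\bf Step 2}: {\it The coefficients.} Expanding $a_g(\Psi,v)=\lambda_D(\Psi,v)$ gives \eqref{eq.hier}. The orthogonality conditions follow from $(\Psi,P^A)=1$ and $(\Psi,P^B)=0$.

Suppose two solutions agree below order $m\ge1$, and let $(\mu,u)$ be their difference at order $m$. Equation $m-1$ gives $a^-(u)=0$, so $u=0$ on $\Omega^-$ by quasi-periodicity, and $u\in V$. Equation $m$ gives $a^+(u,v)-\delta(u,v)=\mu(P^A,v)$ for $v\in V$. Taking $v=P^A$ yields $\mu=0$. Then $u$ lies in the span of $P^A,P^B$, so $u=0$.

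Equation $0$ shows that $\Psi^{(1)}$ is harmonic in $\Omega^-$. For $v\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega^A$, it reads $a^-(\Psi^{(1)},v)=\delta\int p\ne0$, so $\Psi^{(1)}$ is not constant there. Equation $0$ with $v=\Psi^{(1)}$ and equation $1$ with $v=P^A$ give $-a^-(\Psi^{(1)})=a^+(P^A,\Psi^{(1)})=\lambda^{(1)}$.

{\bf Step 3}: {\it The velocity.} We have $v_D=|h(\eps)|/\|\Psi\|^2$, where
\[
h(\eps)=\int_{\Omega^+}\Psi\,D\overline{\PC\Psi}+\eps^{-1}\int_{\Omega^-}\Psi\,D\overline{\PC\Psi}.
\]
The functions $P^A$ and $\PC P^A$ have disjoint supports and vanish on $\Omega^-$. So the two integrals, which are analytic in real $\eps$, are $O(\eps)$ and $O(\eps^2)$. Thus $h$ is analytic and $h(0)=0$. Either $h\equiv0$, or $h=\eps^rh_1$ with $r\ge1$ and $h_1(0)\ne0$. In both cases $|h|$ is a convergent power series for small $\eps>0$, and $v_D^{(1)}=|h'(0)|$. The two contributions of $\Omega^+$ to $h'(0)$ are equal, by an integration by parts on $\Omega^A$ and the substitution $\bx\mapsto2\bx_c-\bx$. This gives the stated formula.
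\end{proof}

\begin{remark}
System \eqref{eq.hier} is the weak form of the transmission problems in \cite[Section 6]{CW}, so the coefficients are the same. Truncation after order $M$ leaves an error $O(g^{-M-1})$ in $H^1_{\bK}$. With one more term the same bound holds in the energy norm, since $a_g(u)\le g\|u\|_{H^1(\Omega)}^2$ for $g\ge1$.
\end{remark}

\section{Non-vanishing of the Dirac velocity for mirror symmetric inclusions}\label{sec.velocity}

Let $\ell=\frac1{2\sqrt3}$. The segment $L=\{\ell\}\times(-\frac12,\frac12)$ cuts $\Omega$ into two equilateral triangles. We denote by $T$ the one on the right, whose center is $\bv_B$.

\begin{theorem}\label{thm.velocity}
Assume $\condS$, and that $\Omega^A$ is invariant under $(x_1,x_2)\mapsto(-x_1,x_2)$. Then, for $g>g_*$,
\begin{equation}\label{eq.exact}
v_D(g)=\frac{|Q|}{\sqrt3},\qquad Q=\int_T\big(\sigma_g|\nabla\Phi_1|^2-\lambda_D(g)|\Phi_1|^2\big)\,\rmd\bx .
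\end{equation}
Moreover,
\[
v_D^{(1)}=\frac1{\sqrt3}\int_{T\cap\Omega^-}|\nabla\Psi^{(1)}|^2\,\rmd\bx>0 .
\]
Hence, for all large $g$, $(\bK_*,\lambda_D(g))$ is a Dirac point at every vertex $\bK_*$ of $\BZ$.
\end{theorem}

\begin{proof}
{\bf Step 1}: {\it Green's formula on $T$.} By \eqref{eq.lattice}, the rotation by $2\pi/3$ about $\bv_B$ differs from the one about $\bx_c$ by a lattice translation. It therefore preserves $\sigma_g$ and $|\Phi_1|$. It also permutes the sides of $T$, two of which lie on $\partial\Omega$. So $\partial T$ lies in the open bulk, where $\Phi_1$ and $\Phi_2$ are smooth, and $\Omega^A\cap T=\emptyset$. The real part of Green's formula gives
\[
Q=\frac g2\int_{\partial T}\partial_{\boldsymbol n}|\Phi_1|^2=-\frac{3g}2\int_L\partial_1|\Phi_1|^2 .
\]

{\bf Step 2}: {\it The velocity as a flux.} The field $\bJ=\sigma_g(\Phi_1\nabla\overline{\Phi_2}-\overline{\Phi_2}\nabla\Phi_1)$ is $\Lambda$-periodic. It is divergence free in the sense of distributions, because $\Phi_1$ and $\Phi_2$ solve the same equation. Since $(0,1)\in\Lambda$, its flux through $\{t\}\times(-\frac12,\frac12)$ is the same for almost every $t$. As $\bJ$ is smooth near $\overline L$, this common value is $\int_LJ_1$. The rectangle $(0,\frac{\sqrt3}2)\times(-\frac12,\frac12)$ is a period cell, so \eqref{eq.b12} gives
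\[
v_D(g)=\Big|\int_\Omega J_1\Big|=\frac{\sqrt3}2\Big|\int_LJ_1\Big| .
\]

{\bf Step 3}: {\it Reflection.} Let $\cM u(\bx)=u(2\ell-x_1,x_2)$. The map $(x_1,x_2)\mapsto(-x_1,x_2)$ preserves $\Lambda$, $\bK$ and $\Omega^A$, and hence $p$ by Lemma \ref{lem.orbitals}. It follows that $\cM$ commutes with $\bbA_{g,\bK}$ and that $\cM P^A=P^B$. By \eqref{eq.Phi}, $\Phi_2=\overline\tau\cM\Phi_1$. On $L$ we thus have $\Phi_2=\overline\tau\Phi_1$ and $\partial_1\Phi_2=-\overline\tau\partial_1\Phi_1$, so $J_1=-\tau g\,\partial_1|\Phi_1|^2$. Together with Steps 1 and 2 this proves \eqref{eq.exact}.

{\bf Step 4}: {\it Positivity.} Since $P^A=0$ on $T$, Theorem \ref{thm.series} gives $\Phi_1=g^{-1}\Psi^{(1)}+O(g^{-2})$ in $H^1(T)$. Therefore
\[
Q=g^{-1}\int_{T\cap\Omega^-}|\nabla\Psi^{(1)}|^2\,\rmd\bx+O(g^{-2}).
\]
The integral is positive, because a non-constant harmonic function on the connected set $\Omega^-$ cannot be constant on a non-empty open subset.
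\end{proof}

\begin{corollary}
If $\Omega^A$ is a disc, every radial Dirichlet eigenvalue $\tilde\delta_n$ gives Dirac points between the bands $2n-1$ and $2n$, for all $g$ above a threshold depending on $n$.
\end{corollary}

\begin{proof}
A radial eigenvalue is simple, because the Bessel function $J_0$ has no positive zero in common with any $J_m$, $m\ge1$ \cite[\S15.28]{Watson}. The positive zeros of $J_0$ are simple, so $\delta\int_{\Omega^A}p=-\int_{\partial\Omega^A}\partial_{\boldsymbol n}p\ne0$. Thus $\condS$ holds and Theorem \ref{thm.velocity} applies.
\end{proof}

\end{document}
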